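\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\dom}{\mathit{dom}}
\newcommand{\view}{\mathit{view}}
\newcommand{\lin}{\mathit{lin}}
\newcommand{\test}{\mathit{test}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ctl}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\textbf{\Large The Inherent Cost of Synthesizing Concurrent Programs\\[2pt]
from Global Specifications}\\[0.2in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the exponential blow-up in Zielonka's theorem is unavoidable.
That theorem turns a global specification, given as a deterministic automaton
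with $m$ states, into a deterministic concurrent program with $n$ processes. We
give safety specifications on a ring for which every such program has a process
with at least $(m/(n^4\log m))^{(n-4)/2}$ local states. Thus no synthesis method
is polynomial in $n$ and $m$, and none achieves size $f(n)\,m^{o(n)}$, whatever
the function $f$. An exponential lower bound was previously known only for
\emph{locally rejecting} programs, and we show that this restriction can by
itself cost an exponential. We also give a synthesis method for rings that uses
$n^{O(n)}m^{n+1}$ local states, so the cost of synthesis on a ring is
$m^{\Theta(n)}$ for $m\ge n^5$. Finally, programs that may guess and block need
only $O(m^3)$ local states on a ring of any length, and $O(m^2)$ local states on
every fixed architecture.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We show that synthesizing a deterministic concurrent program from a global
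specification causes state explosion, whichever method is used. Attie
\cite{Att08}, extending \cite{AE98}, showed how to avoid the explosion when the
specification is a conjunction of requirements on pairs of processes. On a ring,
the components of his programs do not grow as processes are added. Behind that
work lies a more general question: does every implementable specification of
moderate size have an implementation whose components are of moderate size?

We study this question in a setting that is very favorable to synthesis. The
specification is an explicit deterministic finite automaton with $m$ states, so
no succinct logical formula has to be unfolded. Each action involves a fixed
subset of the $n$ processes, and these may exchange everything they know when
the action occurs. The only assumption is the necessary one, that actions of
disjoint sets of processes commute. Zielonka \cite{Zie87} proved in 1987 that a
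deterministic finite-state implementation, called an \emph{asynchronous
automaton}, then always exists. A series of improvements \cite{CMZ93,MS97,GM06}
led to the bound $4^{n^4}m^{n^2}$ on the number of states of each process
\cite{GGMW10}. To our knowledge, no superpolynomial lower bound has been known
that applies to all deterministic asynchronous automata.

Our results are as follows. The size of a program is the largest number of local
states of any one process, and logarithms are in base 2.

\begin{enumerate}
\item \emph{State explosion is inherent.} For all $n\ge5$ and $m\ge n^4$, some
specification with $n$ processes, $n+2$ actions and at most $m$ states requires
deterministic programs of size
\[
 \Bigl(\frac{m}{n^4\log m}\Bigr)^{(n-4)/2}.
\]
Some specification with at most $n^4$ states requires size $2^{(n-4)/2}$
(Corollary~\ref{cor:lower}). The processes form a ring, and each action involves
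one process or two neighbors.

\item \emph{The bound is tight on rings, up to a constant factor in the
exponent.} Every ring specification has a deterministic program of size
$n^{O(n)}m^{n+1}$ (Theorem~\ref{thm:ring}). So for $m\ge n^5$ a process needs
$\Theta(n\log m)$ bits in the worst case, although $\log m$ bits describe the
state of the entire specification.

\item \emph{The growth of the exponent is due to determinism.} If runs that make
wrong guesses may block or reject, then size $O(m^3)$ suffices on every ring,
and size $2^{O(n^4)}m^2$ suffices on every architecture
(Theorem~\ref{thm:nondet}).
\end{enumerate}

The lower bound combines two ideas. An asynchronous automaton accepts by
inspecting the final states of all processes together, so no single process has
to know the state of the specification. We remove this freedom by letting one
process test a counter repeatedly. If it hesitates between $r$ values of the
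counter, it must remember which of them have been tested, and this takes about
$2^r$ states. We then let a computation wander along the ring and split in two at
an edge that neither branch can identify. For each possible splitting edge, one
of the branches must carry the value that the counter had there. An extremal
argument shows that these obligations add up.

\paragraph{Related work.}
The closest result is by Genest, Gimbert, Muscholl and Walukiewicz
\cite{GGMW10}. They prove a lower bound exponential in $n$ for \emph{locally
rejecting} automata, in which each process must know whether its causal past
already violates the specification; see also the survey \cite{Mus15}.
Section~\ref{sec:example} shows that imposing local rejection can increase the
size exponentially, so their bound cannot be transferred to arbitrary automata
by a general conversion. Our bound needs no such hypothesis, and it also shows
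that the exponent of $m$ must grow linearly with $n$. The device of confining
the computation to smaller and smaller sets of processes is in the spirit of the
lower bound of Israeli and Li for bounded time-stamps \cite{IL93}.

Size $O(m^2)$ suffices for acyclic architectures \cite{KM13} and, more
generally, for tree-like ones \cite{LMP26}. Our result shows that a single long
cycle destroys every polynomial bound. Smaller programs are also known for fair
specifications \cite{BMSS25}. For rings we know of no earlier bound better than
the general one. Baudru and Morin \cite{BM05} construct nondeterministic programs
of size $O(m^d)$, where $d=(2|\Sigma|+2)^{|\Sigma|+1}$ and $\Sigma$ is the set
of actions; see also \cite{Bau11}. Our ring construction uses three known ideas:
passing information toward a root \cite{KM13}, recycling time-stamps
\cite{Zie87,MS97}, and the diamond lemma of \cite{CMZ93}. What is new in it is a
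root that travels around the ring, and a way to recycle time-stamps with
$O(n\log n)$ bits per process.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:lower} proves the
lower bound. Section~\ref{sec:ring} gives the synthesis method for rings.
Section~\ref{sec:nondet} treats nondeterministic programs,
Section~\ref{sec:example} treats local rejection, and
Section~\ref{sec:conclusions} lists what remains open.

\section{Model of Concurrent Computation}
\label{sec:model}

The processes are $0,\ldots,n-1$. An \emph{architecture} is a finite set $\Sigma$
of actions, where each action $a$ has a nonempty set $\dom(a)$ of processes that
it \emph{involves}. For a word $w$, the set $\dom(w)$ is the union of the domains
of its letters. Actions with disjoint domains are \emph{independent}. We write
$u\sim v$ if $v$ results from $u$ by repeatedly exchanging adjacent independent
actions.

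For $n\ge3$, \emph{edge} $c$ is the set $\{c,c+1\}$, with addition modulo $n$. An
architecture is a \emph{ring} if every domain is a singleton or an edge.

\begin{definition}[Specification]
A specification is a complete deterministic finite automaton $\A$ over $\Sigma$,
with state set $Q$, initial state $q_0$ and transitions $q\mapsto q\cdot a$, such
that $q\cdot ab=q\cdot ba$ for all $q\in Q$ and all independent $a,b$.
\end{definition}

The minimal automaton of every regular language closed under $\sim$ is a
specification.

\begin{definition}[Program]
A program, or asynchronous automaton, consists of a finite set $S_p$ of local
states with an initial state for each process $p$, a transition relation on
$\prod_{p\in\dom(a)}S_p$ for each action $a$, and an arbitrary set of accepting
global states in $\prod_pS_p$. An action $a$ changes the states of the processes
in $\dom(a)$ according to its relation, and leaves the others unchanged. The
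program is \emph{deterministic} if all the relations are partial functions. Its
\emph{size} is $\max_p|S_p|$. It \emph{implements} $\A$ if it has an accepting
run on exactly the words that $\A$ accepts.
\end{definition}

The static programs of \cite{Att08} fit this model. Their pair-machines play the
role of our processes, and a move of $P_i$ is an action that involves the
pair-machines containing $P_i$. Note that a program may not add synchronizations
to those of the architecture.

The following theorem is the only published result that we use, and we use it
only in Section~\ref{sec:nondet}.

\begin{theorem}[General synthesis \cite{GGMW10}]
\label{thm:ggmw}
If a language closed under $\sim$, over an architecture with $n$ processes, is
accepted by a deterministic finite automaton with $m$ states, then it is accepted
by a deterministic program of size at most $4^{n^4}m^{n^2}$.
\end{theorem}

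The \emph{events} of a word $w$ are its positions. On a ring, a \emph{$c$-event}
is an event whose domain is edge $c$. The \emph{causal order} is the least
partial order in which each event precedes all later events with which it shares
a process. Listing the events in any order compatible with the causal order gives
a word equivalent to $w$. An \emph{ideal} is a downward closed set of events. We
identify a set of events with the subword that it spells. The ideal $\view_p(w)$
is the least one that contains all events involving $p$. Three standard facts
will be used.

\begin{enumerate}
\item[(F1)] If $I\subseteq K$ are ideals, then $K\sim I\,(K\setminus I)$.
\item[(F2)] Equivalent words lead a deterministic program, finite or not, to the
same global state. Hence, if $I\subseteq K$ are ideals, the program has a run on
$K$, and $p\notin\dom(K\setminus I)$, then $p$ has the same state after $I$ and
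after $K$.
\item[(F3)] If $I,J$ are ideals, then $\dom(I\setminus J)$ and
$\dom(J\setminus I)$ are disjoint. Indeed, if an event of $I$ and an event of $J$
share a process, then the earlier one belongs to both ideals.
\end{enumerate}

\section{The Lower Bound for Deterministic Programs}
\label{sec:lower}

\subsection{The Specification}

Fix $n\ge5$ and $M\ge2$, and put $k=n-1$. There is an action $e_c$ on each edge
$c=0,\ldots,k$, and there are two actions $t,z$ with domain $\{0\}$. In this
section, edge indices are compared as integers.

Informally, a token moves between adjacent edges. It may split once, at some edge
$c$, after which the two tokens stay on opposite sides of $c$. When they have
reached process $0$ from both sides, that process may increment ($t$) and test
($z$) a counter that has been counting the moves.

\begin{definition}[The specification $\A_{n,M}$]
\label{def:spec}
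The \emph{control states} are $\ctl{i}$ for $0\le i\le k$, the triples
$\ctl{i,c,j}$ for $0\le i<c<j\le k$, and $\test$. Their transitions are
\[
\ctl{i}\cdot e_h=
\begin{cases}
\ctl{h} & \text{if } |h-i|\le1,\\
\ctl{i,h-1,h} & \text{if } h\ge i+2,\\
\ctl{h,h+1,i} & \text{if } h\le i-2,
\end{cases}
\qquad
\ctl{i,c,j}\cdot e_h=
\begin{cases}
\ctl{h,c,j} & \text{if } h<c,\ |h-i|\le1,\\
\ctl{i,c,h} & \text{if } h>c,\ |h-j|\le1,
\end{cases}
\]
and both $t$ and $z$ lead to $\test$ from $\test$ and from every $\ctl{0,c,k}$.

A state of $\A_{n,M}$ is either a rejecting sink, or an accepting pair made of a
control state and a \emph{counter} in $\mathbb{Z}_M$. The initial state is
$(\ctl{1},0)$. An undefined control transition leads to the sink. Every action
other than $z$ adds $1$ to the counter. The action $z$ leads to the sink if the
counter is $0$, and otherwise leaves the counter unchanged.
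\end{definition}

The language of $\A_{n,M}$ is prefix-closed. The number of states is
$\bigl(n+\binom n3+1\bigr)M+1\le n^3M/6$.

\begin{lemma}[Commutation]
\label{lem:diamond}
$\A_{n,M}$ is a specification.
\end{lemma}

\begin{proof}
The actions $t,z$ are independent exactly of the $e_h$ with $1\le h\le k-1$. Such
a pair leads to the sink in either order, because $\test$ has no
$e_h$-transition, and $e_h$ never leads to $\test$ or to a state $\ctl{0,c,k}$.

All other independent pairs have the form $e_g,e_h$ with $h\ge g+2$, and for
these we need only compare control states. From $\test$, both orders fail. From
$\ctl{i,c,j}$ with $g<c<h$, the two actions inspect and change different entries,
so they commute. If $g$ or $h$ equals $c$, both orders fail. If $g,h$ are on the
same side of $c$, then in either order the second action is too far from the
first, and both orders fail.

Now start from $\ctl{i}$. If neither $g$ nor $h$ is within distance $1$ of $i$,
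then the second action fails in either order. Otherwise, by symmetry, let
$|g-i|\le1$. Then $e_ge_h$ leads to $\ctl{g,h-1,h}$. Also $h\ge i+1$. If $h=i+1$,
then $g=h-2$, and $e_he_g$ leads through $\ctl{h}$ to $\ctl{g,h-1,h}$. If
$h\ge i+2$, it leads through $\ctl{i,h-1,h}$ to the same state.
\end{proof}

\subsection{What the Two Branches Can Report}

Fix a deterministic program that implements $\A_{n,M}$. Write $s_p(w)$ for the
state of process $p$ after $w$, and put
\[
 \ell=\log(|S_0|+1),\qquad \rho=\ell/M .
\]
A \emph{walk} is a word over $e_1,\ldots,e_{k-1}$ that begins with $e_1$ and in
which consecutive indices differ by at most $1$. A walk does not involve process
$0$. If it ends in $e_i$, it leads to control state $\ctl{i}$. So every walk is
accepted, and the program has a run on it.

\begin{definition}[Left and right reports]
Let $u$ be a walk. For $2\le c\le k-1$ and $1\le c\le k-2$ respectively, let
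\begin{align*}
L_c(u)&=\{s_1(uv) : v\in\{e_1,\ldots,e_{c-1}\}^*,\
  uv \text{ is a walk ending in } e_1,\ M \text{ divides } |uv|\},\\
R_c(u)&=\{s_k(uw) : w\in\{e_{c+1},\ldots,e_{k-1}\}^*,\
  uw \text{ is a walk ending in } e_{k-1},\ M \text{ divides } |uw|\}.
\end{align*}
\end{definition}

Suppose that $u$ ends in $e_i$. Then $L_c(u)\ne\emptyset$ if $i\le c$, since we
can walk down to $e_1$ and repeat it until the length is divisible by $M$.
Likewise $R_c(u)\ne\emptyset$ if $i\ge c$. For $2\le c\le k-2$ and a walk $uy$,
the definition gives
\begin{align}
L_c(uy)\subseteq L_{c+1}(uy)&\subseteq L_{c+1}(u)
  &&\text{if } y\in\{e_1,\ldots,e_c\}^*, \label{eq:left}\\
R_c(uy)\subseteq R_{c-1}(uy)&\subseteq R_{c-1}(u)
  &&\text{if } y\in\{e_c,\ldots,e_{k-1}\}^*. \label{eq:right}
\end{align}

The next lemma says that a left report and a right report nearly determine the
counter at the moment of the split.

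\begin{lemma}[Testing]
\label{lem:test}
Let $2\le c\le k-2$, let $u$ be a walk ending in $e_{c-1}$, and put
$u_x=u\,e_c^{\,x}$ for $1\le x\le M$. Every pair $(\alpha,\beta)\in S_1\times S_k$
belongs to $L_c(u_x)\times R_c(u_x)$ for at most $\ell$ values of $x$.
\end{lemma}

\begin{proof}
Let $X$ be the set of these values, and assume that it is nonempty. For $x\in X$,
choose $v_x$ and $w_x$ that witness $\alpha\in L_c(u_x)$ and $\beta\in R_c(u_x)$,
and put
\[
 y_x=u_x\,v_x\,w_x\,e_0\,e_k .
\]
After $u_xv_x$ the control state is $\ctl{1}$. The word $w_x$ is nonempty and
begins with $e_{c+1}$, where $c+1\ge3$, so it leads on to $\ctl{1,c,k-1}$. Hence
$y_x$ leads to $\ctl{0,c,k}$. The counter is then
\[
 \gamma_x=|u_xv_x|+|u_xw_x|-|u_x|+2\equiv 2-|u|-x \pmod M,
\]
and these values are distinct for distinct $x$.

The word $v_x$ involves only processes in $\{1,\ldots,c\}$, and $w_x$ only
processes in $\{c+1,\ldots,k\}$. So after $u_xv_xw_x\sim u_xw_xv_x$, process $1$
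is in state $\alpha$, process $k$ is in state $\beta$, and process $0$ is in its
initial state. The actions $e_0,e_k$ involve only these three processes.
Therefore the state $s=s_0(y_x)$ is the same for all $x\in X$.

For $Y\subseteq X$, let $\tau_Y=z^{b_0}t\,z^{b_1}t\cdots z^{b_{M-1}}t$, where
$b_i=1$ if $\gamma_x+i\equiv0$ for some $x\in Y$, and $b_i=0$ otherwise. For
$x\in X$, the word $y_x\tau_Y$ is accepted iff $x\notin Y$. If $Y\ne X$, then at
least one such word is accepted, so process $0$ can execute $\tau_Y$ from $s$.
Suppose that two proper subsets $Y,Y'$ take it to the same state. Then, for every
$x\in X$, the words $y_x\tau_Y$ and $y_x\tau_{Y'}$ lead to the same global state,
and so $Y=Y'$. Hence $2^{|X|}-1\le|S_0|$.
\end{proof}

\begin{lemma}[Shrinking]
\label{lem:shrink}
With $c$, $u$ and $u_x$ as in Lemma~\ref{lem:test}, there is an $x$ such that
\[
 |L_c(u_x)|\,|R_c(u_x)|\le\rho\,|L_{c+1}(u)|\,|R_{c-1}(u)| .
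\]
\end{lemma}

\begin{proof}
By (\ref{eq:left}) and (\ref{eq:right}), the $M$ sets $L_c(u_x)\times R_c(u_x)$
are contained in $L_{c+1}(u)\times R_{c-1}(u)$. By Lemma~\ref{lem:test}, they
cover each point at most $\ell$ times. Take the smallest of them.
\end{proof}

\subsection{The State Explosion Theorem}

Lemma~\ref{lem:shrink} gains a factor $\rho$ at one edge. The program decides how
this factor is divided between left and right, and it may decide differently at
each visit to the edge. To make the gains accumulate, we first drive the set of
left reports to its minimum size.

\begin{lemma}[Accumulation]
\label{lem:accumulate}
Let $1\le c\le k-2$, and let $u$ be a walk ending in some $e_i$ with $i\le c+1$.
There is a word $y\in\{e_1,\ldots,e_c\}^*$ such that $uy$ is a walk ending in
$e_c$ and
\[
 |R_c(uy)|\le\rho^{\,c-1}\,|L_{c+1}(u)|\,|S_k| .
\]
\end{lemma}

\begin{proof}
We use induction on $c$. For $c=1$, take $y=e_1$, and note that
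$R_1(uy)\subseteq S_k$ and $L_2(u)\neq\emptyset$.

Let $c\ge2$. Let $U$ be the set of walks $uy$ that end in $e_c$ and have
$y\in\{e_1,\ldots,e_c\}^*$. This set is nonempty. Choose $u'\in U$ with
$|L_c(u')|$ minimum. The induction hypothesis, applied to $c-1$ and $u'$, extends
$u'$ by actions among $e_1,\ldots,e_{c-1}$ to a walk $u''$ that ends in $e_{c-1}$
and satisfies
\[
 |R_{c-1}(u'')|\le\rho^{\,c-2}\,|L_c(u')|\,|S_k| .
\]
By (\ref{eq:left}), $L_{c+1}(u'')\subseteq L_{c+1}(u)$. So Lemma~\ref{lem:shrink}
gives a walk $u^*=u''e_c^{\,x}$ with
\[
 |L_c(u^*)|\,|R_c(u^*)|
 \le\rho\,|L_{c+1}(u'')|\,|R_{c-1}(u'')|
 \le\rho^{\,c-1}\,|L_{c+1}(u)|\,|L_c(u')|\,|S_k| .
\]
Since $u^*\in U$, we have $|L_c(u^*)|\ge|L_c(u')|>0$. Dividing by $|L_c(u^*)|$
shows that $u^*$ is as required.
\end{proof}

\begin{theorem}[State explosion]
\label{thm:lower}
Let $n\ge5$ and $M\ge2$. Every deterministic program that implements $\A_{n,M}$
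satisfies
\[
 |S_1|\,|S_{n-1}|\ \ge\ \Bigl(\frac{M}{\log(|S_0|+1)}\Bigr)^{n-4}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:accumulate}, with $c=k-2$ and $u=e_1$, gives
$1\le|R_{k-2}(uy)|\le\rho^{\,n-4}\,|S_1|\,|S_k|$.
\end{proof}

Let $D(n,m)$ be the least $N$ such that every specification with at most $m$
states, on a ring of $n$ processes, is implemented by a deterministic program of
size at most $N$.

\begin{corollary}[State explosion]
\label{cor:lower}
For all $n\ge5$ and $m\ge n^4$,
\[
 D(n,m)\ge2^{(n-4)/2}
 \qquad\text{and}\qquad
 D(n,m)\ge\Bigl(\frac{m}{n^4\log m}\Bigr)^{(n-4)/2}.
\]
\end{corollary}

\begin{proof}
Let $N$ be the size of a deterministic program for $\A_{n,M}$, so that
$N^2\ge(M/\ell)^{n-4}$. For the first bound take $M=2n$. Either $N\ge2^n$, or
$\ell\le n$ and $M/\ell\ge2$. For the second take $M=\lceil m/n^3\rceil$. Either
$N\ge m^n$, or $\ell\le n\log m$ and $M/\ell\ge m/(n^4\log m)$. For both choices,
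$\A_{n,M}$ has at most $n^3M/6\le m$ states.
\end{proof}

Letting $m$ grow with $n$ fixed rules out every upper bound of the form
$f(n)\,m^{o(n)}$.

These lower bounds also hold for nondeterministic programs that never make a
fatal choice. By this we mean that every run on an accepted word $w$ is
accepting, and can be continued by $a$ whenever $wa$ is accepted. In such a
program, keep just one of the transitions available for each action and each
tuple of local states. As the language of $\A_{n,M}$ is prefix-closed, the result
is a deterministic program that still implements it. In particular, the bounds
apply to every program whose global state graph is bisimilar to $\A_{n,M}$ with
its sink removed.

\section{Synthesis of Deterministic Programs on Rings}
\label{sec:ring}

Fix a specification $\A$ with $m$ states on a ring of $n\ge3$ processes. Indices
are now taken modulo $n$. We divide every computation into $n+1$ pieces, each
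owned by one process. A process will record the state of $\A$ at the end of each
piece of its view. When two neighbors meet, they take each piece from whichever
of them has the more recent information about its owner.

\subsection{Dividing a Computation into Pieces}

\begin{definition}[Pieces]
\label{def:pieces}
Each process $r$ owns a sequence of events $C_r$. One process $h$, the
\emph{leader}, also owns a sequence $H$. These \emph{pieces} are listed in the
order
\[
 H,\ C_{h-1},\ C_{h-2},\ \ldots,\ C_{h+1},\ C_h .
\]
Initially $h=0$ and all pieces are empty. An event $a$ acts as follows.
\begin{enumerate}
\item[\textup{(R1)}] If $\dom(a)=\{p\}$, then $C_p:=C_p\,a$.
\item[\textup{(R2)}] If $\dom(a)=\{p,p+1\}$ and $h\ne p+1$, then
$C_{p+1}:=C_{p+1}C_p\,a$ and $C_p:=\eps$.
\item[\textup{(R3)}] If $\dom(a)=\{p,p+1\}$ and $h=p+1$, then $H:=HC_p$,
$C_p:=\eps$ and $C_{p+1}:=C_{p+1}\,a$. Process $p$ becomes the leader and takes
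over $H$.
\end{enumerate}
We write $\lin(w)$ for the concatenation of the list of pieces after $w$.
\end{definition}

Each rule reads and changes only the data of the processes in $\dom(a)$. So the
rules form a deterministic program with infinitely many states, and (F2) applies
to it, with each event regarded as a letter of its own.

\begin{lemma}[Linearization]
\label{lem:lin}
After every word $w$:
\begin{enumerate}
\item[\textup{(a)}] no piece listed after $C_r$ involves $r$;
\item[\textup{(b)}] $\lin(w)$ lists the events of $w$ in an order compatible with
the causal order, and $\lin(wa)$ is obtained from $\lin(w)$ by inserting the new
event;
\item[\textup{(c)}] $\dom(C_r)$ is empty or has the form $\{r-i,\ldots,r\}$ with
$0\le i<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|w|$. In (R2), $C_p$ comes directly after $C_{p+1}$ in the
list. In (R3), $C_p$ comes directly after $H$, and $C_{p+1}$ is last. So no rule
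changes the order of the old events. Rules (R1) and (R2) insert $a$ directly
after the old $C_p$, and (R3) inserts it at the very end. By (a), in each case
$a$ follows all events with which it shares a process. This proves (b).

Rule (R1) clearly preserves (a). Rule (R2) adds an event that involves only $p$
and $p+1$, and puts it in the earlier of their two pieces. It moves no old event
to a later piece. After (R3), the list ends with $C_{p+1}$ and the empty piece
$C_p$, so (a) holds for $p+1$ and $p$. For any other $r$, the only new event
after $C_r$ is $a$, which does not involve $r$. Thus (a) is preserved. Finally,
(c) is immediate from the rules.
\end{proof}

\subsection{Deciding Who Has the More Recent Information}

Let $I=\view_p(w)$ and $J=\view_{p+1}(w)$. A \emph{cut} for edge $p$ is an edge
$c\ne p$ such that $I$ and $J$ contain the same number of $c$-events, and hence
the same $c$-events.

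\begin{lemma}[Cuts]
\label{lem:cut}
A cut for edge $p$ exists. If $c$ is a cut and $X=\{c+1,\ldots,p\}$, then
$\dom(I\setminus J)\subseteq X$ and $\dom(J\setminus I)\cap X=\emptyset$.
\end{lemma}

\begin{proof}
We have $p\notin\dom(J\setminus I)$ and $p+1\notin\dom(I\setminus J)$. Let $r$ be
the first process in the sequence $p+2,p+3,\ldots,p$ that belongs to
$\dom(I\setminus J)\cup\{p\}$. Then $r-1\notin\dom(I\setminus J)$, and
$r\notin\dom(J\setminus I)$ by (F3). So $r-1$ is a cut.

Now let $c$ be any cut. Each event of $I\setminus J$ is joined to the last event
involving $p$ by an increasing chain in which consecutive events share a process.
Since $J$ is an ideal, the whole chain lies in $I\setminus J$. It therefore has
no event on edge $c$ or edge $p$, and these are the only edges that leave $X$. As
$p\in X$, the chain involves only processes of $X$. The argument for
$J\setminus I$ is symmetric.
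\end{proof}

\begin{lemma}[Ring gossip]
\label{lem:gossip}
There is a deterministic program of size $n^{O(n)}$, with a run on every word, in
which the local states of $p$ and $p+1$ always determine a cut for edge $p$.
\end{lemma}

\begin{proof}
We first use unbounded integers, and then replace them by bounded names. Actions
with a singleton domain do nothing.

\emph{Step 1: integers.} For each edge $c$, process $q$ has registers $\xi_c(q)$
and $\eta_c(q)$, initially $0$. The $i$-th $d$-event performs
\[
 \xi_d(d+1):=i,\qquad \eta_d(d):=i,
\]
and, for all $c\ne d$,
\[
 \xi_c(d+1):=\xi_c(d),\qquad \eta_c(d):=\eta_c(d+1).
\]
Thus the numbers of the $c$-events travel once around the ring in each direction.
By induction, $\xi_c$ is nonincreasing along $c+1,c+2,\ldots,c$, and $\eta_c$ is
nonincreasing along $c,c-1,\ldots,c+1$.

The number of $c$-events in the view of $q$ is $\max(\xi_c(q),\eta_c(q))$. A
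$c$-event clearly preserves this. A $d$-event with $d\ne c$ unites the views of
$d$ and $d+1$. By monotonicity, the union has $\max(\xi_c(d),\eta_c(d+1))$
$c$-events, and both processes end up with exactly these two values.

By monotonicity again, an edge $c\ne p$ is a cut for edge $p$ whenever
\begin{equation}
 \xi_c(p)=\eta_c(p+1). \label{eq:cut}
\end{equation}
Some $c\neq p$ satisfies (\ref{eq:cut}). To see this, delete all events on edge
$p$ from the word. For $c\ne p$, this changes neither $\xi_c(p)$ nor
$\eta_c(p+1)$, since these values do not travel through edge $p$. It also makes
$\eta_c(p)=\xi_c(p+1)=0$. So the cut that Lemma~\ref{lem:cut} provides for the
shortened word satisfies (\ref{eq:cut}).

\emph{Step 2: names.} Replace $\xi,\eta$ by registers $x,y$ that hold
\emph{names} in $\{0,\ldots,2n-2\}$, initially $0$. They are updated in the same
way, except that a $d$-event writes a name $\nu$ instead of $i$. Call $\nu$
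\emph{fresh} if it differs from $x_d(q)$ for all $q\ne d+1$ and from $y_d(q)$ for
all $q\ne d$. As long as only fresh names are written, two registers for the same
edge hold equal names iff they would have held equal integers. Then
(\ref{eq:cut}) can be tested on names.

To find fresh names, each process $d$ keeps a map $\pi_d$ from names to names and
a list $\lambda_d(1),\ldots,\lambda_d(n)$ of names. All entries are initially
$0$. We maintain, for every $d$,
\begin{align}
 x_{d-1}(q)&=\pi_d(x_d(q)) &&\text{for } q\ne d, \label{eq:inv1}\\
 x_d(d+j)&\in\{\lambda_d(1),\ldots,\lambda_d(j)\} &&\text{for } 1\le j\le n.
 \label{eq:inv2}
\end{align}
A $d$-event first sets $\lambda_d(j):=\pi_{d+1}(\lambda_{d+1}(j-1))$ for
$2\le j\le n$. By the two invariants for $d+1$, we then have
$x_d(d+j)\in\{\lambda_d(2),\ldots,\lambda_d(j)\}$ for $2\le j\le n$. So these
$n-1$ names include every $x_d(q)$ with $q\ne d+1$. The mirror image of this
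construction supplies $n-1$ names that include every $y_d(q)$ with $q\ne d$. Let
$\nu$ be the least name outside both collections. It is fresh. The event then
sets $\lambda_d(1):=\nu$ and $\pi_d(\nu):=x_{d-1}(d)$, makes the mirror-image
assignments, and updates the registers.

We check that the invariants for $d$ are preserved. After a $d$-event,
(\ref{eq:inv2}) holds by the above. Equation (\ref{eq:inv1}) holds for $q=d+1$ by
the choice of $\pi_d(\nu)$, and for the other $q$ because $x_d(q)\ne\nu$. Now
consider a $c$-event with $c\ne d$. It leaves $\pi_d$ and $\lambda_d$ unchanged,
and the only $x$-registers that it changes are those of $c+1$. It copies
$x_d(d+j)$ to $x_d(d+j+1)$ for some $1\le j<n$, which preserves (\ref{eq:inv2}).
If $c+1=d$, then (\ref{eq:inv1}) is unaffected. Otherwise $c+1$ copies both
$x_{d-1}$ and $x_d$ from $c$, which preserves (\ref{eq:inv1}).

Each process stores $O(n)$ names, so it has $n^{O(n)}$ states.
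\end{proof}

\subsection{The Synthesis Method and its Soundness}

The pieces of an ideal $I$ are those obtained by running the rules of
Definition~\ref{def:pieces} on $I$. The \emph{base} of a piece is the
concatenation of the pieces listed before it.

\begin{definition}[Summary and proxy]
The \emph{summary} of $I$ consists of the leader, the sets $\dom(C_r)$, and the
state $q_0\cdot BC$ for each piece $C$ with base $B$. A \emph{proxy} for $C$ in
$I$ is a word $v$ such that $q_0\cdot Bv=q_0\cdot BC$ and, unless $C$ is the
piece $H$, $\dom(v)\subseteq\dom(C)$.
\end{definition}

By Lemma~\ref{lem:lin}(c), there are at most $n(n+1)^nm^{n+1}$ summaries. By
Lemma~\ref{lem:lin}(b), the last state in the summary of $I$ is $q_0\cdot I$.
Every piece is a proxy for itself, so a proxy for each piece can be found from
the summary alone, by searching for a path in $\A$. Conversely, the leader, the
domains and one proxy for each piece determine the summary: we run $\A$ on the
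proxies in the order of the list.

The next lemma is the diamond lemma of \cite{CMZ93} in the form that we need.

\begin{lemma}[Proxy transport]
\label{lem:proxy}
Let $I\subseteq K$ be ideals. If one of the pieces $H,C_0,\ldots,C_{n-1}$ is the
same sequence of events in $I$ and in $K$, then every proxy for it in $I$ is a
proxy for it in $K$.
\end{lemma}

\begin{proof}
The base of $H$ is always empty, and the only proxy for an empty $C_r$ is $\eps$.
So consider a nonempty piece $C=C_r$, with base $B$ in $I$ and base $B'$ in $K$,
and let $v$ be a proxy for it in $I$. By (F1) and Lemma~\ref{lem:lin}(b),
$\lin(K)$ is obtained from $\lin(I)$ by insertions, so $B\subseteq B'$. The sets
of events in $B$, $BC$ and $B'$ are ideals. Put $u=B'\setminus B$, so that
$B'\sim Bu$.

Suppose that an event of $u$ shares a process with an event of $C$. It comes
earlier in $\lin(K)$, so it precedes that event causally. It then belongs to the
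ideal $BC$, which is impossible. Hence $\dom(u)$ is disjoint from $\dom(C)$, and
so from $\dom(v)$. It follows that
\[
 q_0\cdot B'v=q_0\cdot Bvu=q_0\cdot BCu=q_0\cdot B'C. \qedhere
\]
\end{proof}

\begin{theorem}[Ring synthesis]
\label{thm:ring}
$D(n,m)\le n^{O(n)}\,m^{n+1}$.
\end{theorem}

\begin{proof}
Temporarily add to each edge an \emph{idle} action that fixes every state of
$\A$. The result is still a specification. After a word $w$, process $p$ stores
its state in the program of Lemma~\ref{lem:gossip}, together with the summary of
$\view_p(w)$. This gives the stated size. We show how the participants of an
action $a$ update their summaries. Let $K$ be the union of their views, so that
their new view is $Ka$.

First they compute the summary of $K$. If $\dom(a)$ is a singleton, they already
have it. Otherwise let $\dom(a)=\{p,p+1\}$ and $K=I\cup J$, with $I,J$ as in
Lemma~\ref{lem:cut}. Lemma~\ref{lem:gossip} gives them a cut, and thus the set
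$X$ of Lemma~\ref{lem:cut}. By (F2), a process in $X$ owns the same pieces in $K$
as in $I$, and is the leader in $K$ iff it is the leader in $I$. For a process
outside $X$, the same holds with $J$ in place of $I$. So the summaries of $I$ and
$J$ determine the leader and the domains in $K$. By Lemma~\ref{lem:proxy}, they
also provide a proxy for every piece of $K$. This determines the summary of $K$.

Next they apply the appropriate rule among (R1)--(R3) to the leader, the domains
and the proxies of $K$. The resulting words are proxies in $Ka$. For an unchanged
piece, this is Lemma~\ref{lem:proxy}. For an emptied piece it is trivial. Any
other piece is a concatenation of one or two consecutive old pieces, possibly
followed by $a$, and it has the same base as the first of them. So the same
concatenation of their proxies is a proxy for it. This determines the summary of
$Ka$.

Finally, idle actions on the edges $0,1,\ldots,n-2$, in this order, bring every
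event into the view of process $n-1$. Declare a global state accepting if, after
these actions, the last state in the summary held by $n-1$ is accepting in $\A$.
For the global state reached by $w$, that last state is $q_0\cdot w$. Now discard
the idle actions.
\end{proof}

\begin{corollary}[The cost of synthesis on rings]
$D(n,m)=m^{\Theta(n)}$ as $n\to\infty$, uniformly for $m\ge n^5$.
\end{corollary}

\begin{proof}
In this range, $n^{O(n)}\le m^{O(n)}$ and $m/(n^4\log m)\ge m^{1/5}/\log m$.
Apply Theorem~\ref{thm:ring} and Corollary~\ref{cor:lower}.
\end{proof}

\section{Synthesis of Nondeterministic Programs}
\label{sec:nondet}

A nondeterministic program can guess the state of $\A$ at the start of a piece
instead of computing it. On an arbitrary architecture, it can also guess how to
form the pieces.

A \emph{listing} is a nonempty tuple $(p_1,\ldots,p_j)$ of distinct processes. We
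regard it as an action with domain $\{p_1,\ldots,p_j\}$. In a word of listings,
each process $r$ owns one piece $C_r$, initially empty. An event $a$ with listing
$(p_1,\ldots,p_j)$ sets $C_{p_1}:=C_{p_1}\cdots C_{p_j}\,a$ and empties
$C_{p_2},\ldots,C_{p_j}$. A word of listings is \emph{valid} if, at its end,
$C_0C_1\cdots C_{n-1}$ is compatible with the causal order.

\begin{lemma}[Choice of listings]
\label{lem:listing}
In any word $w$, each event can be given a listing of its domain so that the
resulting word of listings is valid.
\end{lemma}

\begin{proof}
We prove more, by induction on $|w|$. For every linear order $\prec$ on the
processes, there are listings such that, with the pieces arranged by $\prec$,
their concatenation is compatible with the causal order and no piece after $C_r$
involves $r$.

This is clear for the empty word. For $w=w'a$, list $\dom(a)$ as
$p_1\prec\cdots\prec p_j$. Let $\prec'$ result from $\prec$ by moving
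$p_2,\ldots,p_j$ to directly after $p_1$, and apply the induction hypothesis to
$w'$ and $\prec'$. The event $a$ merges the block $C_{p_1},\ldots,C_{p_j}$ and
leaves $C_{p_2},\ldots,C_{p_j}$ empty. So the new concatenation under $\prec$ is
the old one under $\prec'$, with $a$ inserted after this block. No event after
the block involves a process of $\dom(a)$. This gives compatibility, and it gives
the second property for $r\in\dom(a)$. For any other $r$, the events after $C_r$
are the same as before, except possibly for $a$, which does not involve $r$.
\end{proof}

\begin{lemma}[Checking validity]
\label{lem:valid}
The valid words are accepted by a deterministic program of size $2^{O(n^4)}$.
\end{lemma}

\begin{proof}
By (F2), validity is invariant under $\sim$. Call $(a,b)$ a \emph{link} if $b$ is
the next event after $a$ on some process. A word is valid iff $a$ comes before
$b$ in $C_0\cdots C_{n-1}$ for every link $(a,b)$.

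A sequential automaton can check this as follows. For each process, it stores the
owner of the last event involving that process, if there is one. It also stores
the set of pairs $(r,s)$, $r\ne s$, such that a link goes from $C_r$ to $C_s$. On
reading $(p_1,\ldots,p_j)$, it moves to a rejecting sink if it has stored a pair
$(p_i,p_{i'})$ with $i>i'$, because that link would stay reversed inside a piece.
Otherwise it renames the owners $p_2,\ldots,p_j$ to $p_1$, adds the pairs for the
links into the new event, drops the pair $(p_1,p_1)$, and records $p_1$ as the
owner of the last event of each $p_i$. It accepts if $r<s$ for every stored pair
$(r,s)$. This automaton has at most $(n+1)^n2^{n^2}+1$ states. Apply
Theorem~\ref{thm:ggmw}.
\end{proof}

\begin{theorem}[Nondeterministic synthesis]
\label{thm:nondet}
Every specification with $m$ states and $n$ processes is implemented by a
nondeterministic program of size $2^{O(n^4)}m^2$. On a ring, size $(m^2+1)(m+1)$
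suffices.
\end{theorem}

\begin{proof}
For each event, the program guesses a listing and feeds it to the program of
Lemma~\ref{lem:valid}. It represents an empty piece by a blank, and a nonempty
piece $C$ by a pair $(q,q')$ with $q\cdot C=q'$. A new event $a$ receives a
guessed pair $(q,q\cdot a)$. Concatenating $(q,q')$ with $(q',q'')$ gives
$(q,q'')$, blanks are ignored, and pairs that do not match cannot be
concatenated. The program accepts if the word of listings is valid and the pairs
of $C_0,\ldots,C_{n-1}$ form a path from $q_0$ to an accepting state.

If it accepts $w$, then $\A$ accepts $C_0\cdots C_{n-1}\sim w$. Conversely,
suppose that $\A$ accepts $w$, and choose listings by Lemma~\ref{lem:listing}.
Pieces are only ever concatenated, so every piece formed along the way is a
factor of the final word $C_0\cdots C_{n-1}$. Guessing all pairs according to the
run of $\A$ on that word gives an accepting run.

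On a ring, use the pieces of Definition~\ref{def:pieces} in the same way. By
Lemma~\ref{lem:lin}(b), no validity check is needed. Each process stores a pair
or a blank, and the leader also stores $q_0\cdot H$.
\end{proof}

\section{Example---The Cost of Local Rejection}
\label{sec:example}

A deterministic program is \emph{locally rejecting} \cite{GGMW10,Mus15} if each
process $p$ has a set of designated states such that a run on $w$ leaves $p$ in
this set iff $\view_p(w)$ cannot be extended to an accepted word. Our
specification with a one-bit counter shows that this requirement changes the
complexity of synthesis.

\begin{proposition}[Local rejection]
\label{prop:local}
$\A_{n,2}$ is implemented by a deterministic program of size $n^{O(1)}$. Every
locally rejecting deterministic program that implements it has size at least
$2^{(n-4)/2}$.
\end{proposition}

\begin{proof}
For a locally rejecting program, Lemma~\ref{lem:test} holds with $1$ in place of
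$\ell$. Indeed, suppose that the set $X$ in its proof has distinct elements
$x,x'$. Then $y_{x'}\tau_{\{x\}}$ is accepted, while $y_x\tau_{\{x\}}$ cannot be
extended to an accepted word. Both words lie entirely in the view of process $0$
and leave it in the same state, which is a contradiction. The proof of
Theorem~\ref{thm:lower} uses $\ell$ only through Lemma~\ref{lem:test}, so
$|S_1|\,|S_{n-1}|\ge2^{n-4}$.

For the upper bound, follow the rules of Definition~\ref{def:pieces}, but store
the map $q\mapsto q\cdot C$ in place of each piece $C$. Accept if the composition
of these maps, in the order of the list, takes $q_0$ to an accepting state. By
Lemma~\ref{lem:lin}(b), this program implements the specification. Its size is at
most $T(T+1)$, where $T$ is the number of maps induced by words.

It remains to show that $T=n^{O(1)}$. A word that does not send every state to
the sink has the form $w\tau$, with $w$ over $e_0,\ldots,e_k$ and $\tau$ over
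$t,z$. Since $M=2$, the words $\tau$ induce $O(1)$ maps, and the effect of $w$ on
the counter is given by one bit. Consider its effect on control states. It fails
on all triples unless its indices form at most two maximal intervals, and the
subword on each interval moves by steps of at most $1$. In that case, its effect
on triples is determined by the least, greatest, first and last index of each
subword. Now let $w$ begin with $e_h$. If $|i-h|\le1$, then $w$ takes $\ctl{i}$
where it takes $\ctl{h}$. Otherwise it takes $\ctl{i}$ where it takes the triple
$\ctl{i}\cdot e_h$. So the map of $w$ is determined by $O(1)$ indices and bits,
together with the image of $\ctl{h}$.
\end{proof}

\section{Conclusions and Further Work}
\label{sec:conclusions}

Deterministic synthesis from a global specification requires local state spaces
that are exponential in the number of processes. On a ring the cost is
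$m^{\Theta(n)}$, against $O(m^2)$ on a tree \cite{KM13}. A method with polynomial
output must therefore restrict the specifications, as in \cite{Att08}, restrict
the architecture, add synchronizations, or allow runs that fail after a wrong
guess.

Three questions remain open. First, our bounds match only on rings. For arbitrary
architectures, the optimal exponent of $m$ lies between $n/2-2$ and $n^2$.
Second, our lower bound measures a specification by its number of states. The
proof of Proposition~\ref{prop:local} shows that, on rings, synthesis is
quadratic in the size of the transition monoid, and we do not know whether it is
polynomial in $n$ and that size on all architectures. Third, we do not know
whether the factor $2^{O(n^4)}$ in Theorem~\ref{thm:nondet} can be made
polynomial.

\begin{thebibliography}{GGMW10}

\bibitem[AE98]{AE98}
P.~C. Attie and E.~A. Emerson.
Synthesis of concurrent systems with many similar processes.
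\emph{ACM Trans. Program. Lang. Syst.}, 20(1):51--115, 1998.

\bibitem[Att08]{Att08}
P.~C. Attie.
Synthesis of large dynamic concurrent programs from dynamic specifications.
arXiv preprint, January 2008.

\bibitem[Bau11]{Bau11}
N.~Baudru.
Compositional synthesis of asynchronous automata.
\emph{Theoret. Comput. Sci.}, 412(29):3701--3716, 2011.

\bibitem[BM05]{BM05}
N.~Baudru and R.~Morin.
Polynomial synthesis of asynchronous automata.
arXiv:cs/0506096, 2005.

\bibitem[BMSS25]{BMSS25}
B.~B\'erard, B.~Monmege, B.~Srivathsan, and A.~Sur.
Synthesising asynchronous automata from fair specifications.
arXiv:2504.14623, 2025.

\bibitem[CMZ93]{CMZ93}
R.~Cori, Y.~M\'etivier, and W.~Zielonka.
Asynchronous mappings and asynchronous cellular automata.
\emph{Inform. and Comput.}, 106(2):159--202, 1993.

\bibitem[GGMW10]{GGMW10}
B.~Genest, H.~Gimbert, A.~Muscholl, and I.~Walukiewicz.
Optimal Zielonka-type construction of deterministic asynchronous automata.
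In \emph{ICALP 2010}, pages 52--63.

\bibitem[GM06]{GM06}
B.~Genest and A.~Muscholl.
Constructing exponential-size deterministic Zielonka automata.
In \emph{ICALP 2006}, pages 565--576.

\bibitem[IL93]{IL93}
A.~Israeli and M.~Li.
Bounded time-stamps.
\emph{Distributed Computing}, 6(4):205--209, 1993.

\bibitem[KM13]{KM13}
S.~Krishna and A.~Muscholl.
A quadratic construction for Zielonka automata with acyclic communication
structure.
\emph{Theoret. Comput. Sci.}, 503:109--114, 2013.

\bibitem[LMP26]{LMP26}
M.~Lehaut, A.~Muscholl, and N.~Piterman.
From trees to tree-like: distribution and synthesis for asynchronous automata.
arXiv:2601.14078, 2026.

\bibitem[MS97]{MS97}
M.~Mukund and M.~Sohoni.
Keeping track of the latest gossip in a distributed system.
\emph{Distributed Computing}, 10(3):137--148, 1997.

\bibitem[Mus15]{Mus15}
A.~Muscholl.
Automated synthesis of distributed controllers.
In \emph{ICALP 2015}. arXiv:1506.02369.

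\bibitem[Zie87]{Zie87}
W.~Zielonka.
Notes on finite asynchronous automata.
\emph{RAIRO Theoret. Inform. Appl.}, 21(2):99--135, 1987.

\end{thebibliography}

\end{document}
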